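# The Sample Complexity of Nonzero-Sum Adversarial Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classifier used for attack detection must be learned from data and then deployed against agents who adapt to it. For zero-sum attackers, the VC dimension is known to govern this problem. Real attackers have objectives of their own, and to our knowledge no comparable guarantee has been available against them.

We study the game between a defender, who mixes over a class of VC dimension $d$, and an unknown population of agents with individual actions and payoffs. If each agent's stake in the decision is opposed in sign to the defender's, an $\varepsilon$-equilibrium can be learned from $d\cdot\mathrm{poly}(1/\varepsilon)$ samples, whatever the number of features, actions and types. If the stakes are also within a constant factor of each other, learning the defender's best equilibrium takes $\tilde\Theta(d/\varepsilon^3)$ samples in the worst case, against $\Theta(d/\varepsilon^2)$ in the zero-sum case. We also obtain a polynomial-time approximation scheme. Without the sign condition, learning is impossible already for $d\le4$.

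## I. Introduction

Spammers, fraudsters and intruders choose their behavior in response to the classifier that screens them. Dritsoula, Loiseau and Musacchio [1] asked how to classify optimally when the attacker's objective is not the opposite of the defender's. They solved a game with one known attacker and showed that the defender should randomize over thresholds on the attacker's reward. Their game is strategically equivalent to a zero-sum game, because a detection costs the attacker exactly what it earns the defender. They identify this assumption as a main limitation, and note that several attacker types would change the problem substantially.

Removing these restrictions raises a statistical question. The defender sees a sample of the population and must find a classifier that is in equilibrium with all of it. Two usual tools fail. Uniform convergence is unavailable, because the agents' best-response utilities can have unbounded complexity even for a class of VC dimension one. Minimax optimization is unavailable, because the equilibria no longer solve a zero-sum game.

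In this paper we show that equilibrium classifiers can nevertheless be learned, and we determine the cost. Our main findings are as follows.

1. **The VC dimension characterizes learnability.** Suppose that a decision favoring the defender never favors the agent. Then $d\cdot\mathrm{poly}(1/\varepsilon)$ samples suffice and $\Omega(d/\varepsilon^2)$ are necessary (Corollary 1).
2. **Leaving the zero-sum case costs a factor $1/\varepsilon$.** Suppose that the two stakes are within a factor $\kappa$. For every fixed $\kappa>1$, learning the defender's best equilibrium takes $d/\varepsilon^3$ samples in the worst case, up to logarithms. For $\kappa=1$ it takes $d/\varepsilon^2$ (Theorems 2 and 3).
3. **Explicitly given games have a polynomial-time approximation scheme** (Corollary 2). This covers Bayesian security games with any explicit list of defender allocations.
4. **The formulation matters.** Optimal commitment cannot be learned even for $d=1$ (Proposition 1). Equilibria cannot be learned for $d\le4$ if the sign condition is dropped (Theorem 4).

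### A. Related Work

*a) Adversarial classification.* The problem goes back to Dalvi et al. [2]. Brückner et al. [3] study nonzero-sum games for parametric classifiers. Roussillon and Loiseau [4] extend [1] to finitely many attacker types. They describe the equilibrium by one utility level per type and learn these levels from samples. Their game is still strategically zero-sum, and the number of parameters grows with the number of types. Meunier et al. [5] study mixed equilibria of the zero-sum adversarial examples game.

*b) Robust and strategic learning.* Montasser et al. [6] proved that VC classes are learnable against worst-case perturbations. Montasser [7] and Hanneke and Shaeiri [8] recently made the dependence on $d$ linear, and [8] gives the optimal rates. These results concern zero-sum attackers. Our Lemma 2 is the binomial bagging method of [8], adapted to convex losses, and we claim no novelty for it. In strategic classification [9], the learner commits to a classifier, and finite VC dimension does not suffice for learning [10], [11].

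*c) Games and other tools.* Our gap function is a weighted Nikaidô–Isoda function [12]. Its key property is related to the interchangeability of equilibria in security games [13]. Running a learner on every labeling of a sample is an idea of Hopkins et al. [14]. The sampling method of Lipton et al. [15] gives quasi-polynomial algorithms for our games, and sample bounds that grow with the size of the feature space. The construction in the Appendix is inspired by the paths of Hirsch et al. [16].

Section II defines the game. Section III reduces the defender's strategies to a short list, and Section IV shows how to choose from it. Section V gives the lower bounds, and Section VI concludes. The longest proof is in the Appendix.

**Notational conventions.** We write $x_+=\max(x,0)$. The symbol $\mathbb E$ averages over the population and the agents' randomization unless stated otherwise, and $\|f\|=\mathbb E|f|$. We write $X\lesssim Y$ if $X\le C\kappa^CY$ for an absolute constant $C$. Throughout, $d\ge1$ and $0<\varepsilon,\delta\le1/2$.

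## II. The Classification Game

Let $\mathcal V$ be any set of feature vectors. Let $\mathcal C\subseteq\{0,1\}^{\mathcal V}$ be a nonempty class of VC dimension at most $d$, where $c(v)=1$ means that $v$ is flagged. We identify a mixed strategy of the defender with its detection probability $\pi:\mathcal V\to[0,1]$. The set $\Pi$ of strategies consists of the finite convex combinations of members of $\mathcal C$.

**Definition 1 (Game).** An *action* $a$ consists of a feature vector $v_a$ and four numbers $R_a,K_a,G_a,L_a\in[-1,1]$. The payoffs of the agent and the defender are
$$u^A(a,\pi)=R_a-K_a\pi(v_a),\qquad u^D(a,\pi)=G_a\pi(v_a)-L_a .$$
A *type* $\theta$ is a nonempty finite set of actions. A *population* $Q$ is a finitely supported distribution on types. A strategy $\alpha$ of the agents assigns to each type a distribution on its actions.

Thus $K_a$ is the agent's cost of being flagged and $G_a$ is the defender's gain from flagging. Up to scaling, these are the most general payoffs that depend on the action and the decision. Finiteness only avoids questions of measurability; no sample bound depends on the sizes involved.

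The *utility profile* of $\pi$ is $u_\pi(\theta)=\max_{a\in\theta}u^A(a,\pi)\in[-2,2]$. We put $U^D(\alpha,\pi)=\mathbb E\,u^D(a,\pi)$ and define the regrets
$$r^A=\mathbb E[u_\pi(\theta)-u^A(a,\pi)],\qquad r^D=\max_{c\in\mathcal C}\mathbb E[G_a(c-\pi)(v_a)].$$

**Definition 2 (Equilibrium).** The pair $(\alpha,\pi)$ is an *$\varepsilon$-equilibrium* if $r^A,r^D\le\varepsilon$. We then call $\pi$ an *$\varepsilon$-equilibrium classifier*. It is *$\varepsilon$-optimal* if $\alpha$ can be chosen so that also $U^D(\alpha,\pi)\ge w^*-\varepsilon$. Here $w^*$ is the defender's largest payoff in an exact equilibrium.

Exact equilibria exist and $w^*$ is attained, since only finitely many feature vectors matter for a given $Q$. A *learner* knows $\mathcal C$, receives independent types drawn from $Q$, and outputs some $\pi\in\Pi$.

**Definition 3 (Conflict).** A type is *conflicting* if $K_aG_a\ge0$ for all its actions. It is *$\kappa$-balanced* if $G_a=\rho_aK_a$ with $\rho_a\in[1/\kappa,\kappa]$ for all its actions; we take $\rho_a=1$ when $K_a=G_a=0$. It is *aligned* if $G_a=-K_a$ for all its actions. A population has one of these properties if all its types do.

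### A. Model discussion and limitations

A normal user who does not adapt is a type with a single action. Its $K_a$ is irrelevant and may be set to $G_a$. After scaling, the games of [1] and [4] are therefore $1$-balanced. So is the adversarial examples game, in which $K_a=G_a=\pm1$ according to the true label.

In a conflicting population, attackers dislike detection and the defender likes it, but the amounts are arbitrary functions of the type and the action. This is also the standard assumption in security games [13]. Normal users who adapt in order to avoid false alarms are not conflicting; we treat them in Section V-B.

A sample reveals an agent's available actions and payoffs, just as a sample in robust learning determines a perturbation set. We do not address learning from observed attacks alone.

We use standard concentration inequalities [17] and two facts about $\mathcal C$ [17], [18].

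- **(F1)** For any $v_1,\dots,v_n$, any $|k_i|\le1$ and independent uniform signs $\xi_i$, we have $\mathbb E_\xi\max_{c}|\sum_i\xi_ik_ic(v_i)|=O(\sqrt{dn})$.
- **(F2)** For any distribution $\nu$ on $\mathcal V$ and $\eta\in(0,1]$, the class $\mathcal C$ has an $\eta$-cover in $L_1(\nu)$ of size $\exp(O(d\log(2/\eta)))$.

## III. Reduction to a Short List of Classifiers

In [1], an equilibrium classifier is determined by the utility it leaves to the attacker. We show that in any balanced population it is determined, approximately, by the utilities it leaves to a few random types.

**Theorem 1.** *Let $\eta\in(0,1]$. There is a procedure that turns $m=O(d/\eta^2)$ sampled types into a list $\mathcal L\subseteq\Pi$ of size at most $(6/\eta)^m$ with the following property. For every population and every fixed $\pi^*\in\Pi$, with probability at least $1/2$ some $\pi\in\mathcal L$ satisfies*
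$$\mathbb E(u_\pi-u_{\pi^*})_+\le3\eta. \tag{1}$$
*If the population is $\kappa$-balanced and $(\alpha^*,\pi^*)$ is an equilibrium, this $\pi$ belongs to a $3\kappa^2\eta$-equilibrium in which the defender gets at least $U^D(\alpha^*,\pi^*)-3\kappa\eta$.*

The idea is that a classifier which holds every agent to his equilibrium utility is itself an equilibrium classifier. Given those utilities, finding such a classifier is a convex problem. We do not know them, but we can try all their values on the sample.

### A. Equilibrium as a property of the utility profile

Let $Q$ be $\kappa$-balanced. For a function $u$ from types to $[-2,2]$ and a target payoff $w\in[-2,2]$, define
$$g_h(\theta,a)=\rho_a\big(u(\theta)-u^A(a,h)\big)\quad(h\in\Pi),\qquad g_\circ(\theta,a)=\rho_a\big(u(\theta)-R_a\big)+L_a+w .$$
These functions are bounded by $6\kappa$ in absolute value. The *gap* is
$$\Gamma(u,w)=\min_\alpha\max\Big\{\mathbb E g_\circ,\ \max_{h\in\Pi}\mathbb E g_h\Big\}.$$

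**Lemma 1.** *Let $\pi\in\Pi$.*

*(a) We have $\Gamma(u_\pi,w)\ge0$, with equality if $\pi$ belongs to an equilibrium with $U^D\ge w$. If $\Gamma(u_\pi,w)\le\gamma$, then $\pi$ belongs to a $\kappa\gamma$-equilibrium with $U^D\ge w-\gamma$.*

*(b) $\Gamma(u',w)\le\Gamma(u,w)+\kappa\,\mathbb E(u'-u)_+$.*

*(c) $\|u_\pi-u\|\le\kappa\,\Gamma(u,w)+2\kappa^2\,\mathbb E(u_\pi-u)_+$.*

*Proof.* Take $u=u_\pi$ and let $e=u_\pi(\theta)-u^A(a,\pi)\ge0$. Since $G_a=\rho_aK_a$,
$$g_h=\rho_ae+G_a(h-\pi)(v_a),\qquad g_\circ=\rho_ae+w-u^D(a,\pi).$$
Therefore
$$\Gamma(u_\pi,w)=\min_\alpha\Big(\mathbb E[\rho_ae]+\max\{r^D,\ w-U^D(\alpha,\pi)\}\Big).$$
Part (a) follows from $r^D\ge0$ and $\mathbb E[\rho_ae]\ge r^A/\kappa$.

Part (b) holds because every $g$ is increasing in $u(\theta)$ with slope at most $\kappa$.

For (c), take $\alpha$ optimal for $\Gamma(u,w)$ and use $h=\pi$:
$$\Gamma(u,w)\ge\mathbb E[\rho_a(u-u_\pi)]\ge\kappa^{-1}\mathbb E(u-u_\pi)_+-\kappa\,\mathbb E(u_\pi-u)_+ .$$
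Rearranging and adding $\mathbb E(u_\pi-u)_+$ gives the claim. ∎

### B. Learning a prescribed profile

Call a loss $\ell(x,\pi)$ *admissible* if, for each example $x$, it is a maximum of finitely many functions $b-k\pi(v)$ with $|k|\le1$. Given examples $x_1,\dots,x_m$ and $I\subseteq[m]$, let $\pi_I$ minimize $\sum_{i\in I}\ell(x_i,\pi)$ over $\Pi$. Ties are broken by a fixed rule that depends only on $(x_i)_{i\in I}$. Following [8], the *bagged classifier* is $\bar\pi=2^{-m}\sum_I\pi_I$.

**Lemma 2.** *For i.i.d. examples and an admissible loss, the expectation over the sample of $\mathbb E_x\ell(x,\bar\pi)$ is at most $\min_{\pi\in\Pi}\mathbb E_x\ell(x,\pi)+O(\sqrt{d/m})$.*

*Proof.* Fix $m+1$ examples. Let $I$ be a uniformly random subset of $[m+1]$, and let $\xi_i=1$ if $i\in I$ and $\xi_i=-1$ otherwise. The bagged classifier trained without $x_i$ is $\pi^{-i}=\mathbb E_I[\pi_I\mid i\notin I]$.

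Let $\ell_i(\pi)=b_i-k_i\pi(v_i)$ be a piece of $\ell(x_i,\cdot)$ that attains the maximum at $\pi^{-i}$. It does not depend on $I$, so
$$\ell(x_i,\pi^{-i})=\mathbb E_I[\ell_i(\pi_I)\mid i\notin I]=\mathbb E_I[\ell_i(\pi_I)\mid i\in I]+2\,\mathbb E_I[\xi_ik_i\pi_I(v_i)].$$
Sum over $i$. For any $\pi\in\Pi$, the first terms add up to
$$2\,\mathbb E_I\sum_{i\in I}\ell_i(\pi_I)\le2\,\mathbb E_I\sum_{i\in I}\ell(x_i,\pi_I)\le2\,\mathbb E_I\sum_{i\in I}\ell(x_i,\pi)=\sum_i\ell(x_i,\pi).$$
The second terms add up to $O(\sqrt{dm})$ by (F1). Divide by $m+1$ and average over the examples. ∎

*Proof of Theorem 1.* Consider the grid $\{-2+i\eta:0\le i\le\lceil4/\eta\rceil\}$, which has at most $6/\eta$ points. Label the $m$ sampled types with grid points in every possible way. For each labeling, put in $\mathcal L$ the bagged classifier for the admissible loss $\ell((\theta,t),\pi)=(u_\pi(\theta)-t)_+$.

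One labeling gives each $\theta_i$ the value $u_{\pi^*}(\theta_i)$ rounded up to the grid. These labeled examples are i.i.d., and $\pi^*$ has zero loss on their distribution. By Lemma 2 and Markov's inequality, for a suitable $m=O(d/\eta^2)$ the output has loss at most $2\eta$ with probability at least $1/2$. Rounding costs another $\eta$, which proves (1).

For the last claim let $w=U^D(\alpha^*,\pi^*)$. Then $\Gamma(u_{\pi^*},w)=0$, so $\Gamma(u_\pi,w)\le3\kappa\eta$ by Lemma 1(b). Now apply Lemma 1(a). ∎

## IV. Learning a Nash Equilibrium

We now select a classifier from the list using fresh samples. Put $\Lambda=\log(2\kappa/(\varepsilon\delta))$.

**Theorem 2.** *For every $\kappa$-balanced population, Algorithm 1 outputs an $\varepsilon$-optimal classifier with probability at least $1-\delta$, using*
$$O\big(\kappa^{O(1)}\,d\,\Lambda^3/\varepsilon^3\big)$$
*samples. For $\kappa=1$, a simpler learner needs only $O(d\,\varepsilon^{-2}\log(1/\delta))$ samples.*

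**Algorithm 1.** Set $\gamma=\varepsilon/(2\kappa)$ and $\eta=\gamma/(12\kappa)$.

1. Run the procedure of Theorem 1 on $\lceil\log_2(2/\delta)\rceil$ independent samples and merge the lists.
2. Form all *candidates* $(u_\pi,w)$, with $\pi$ in the merged list and $w$ in the grid of mesh $\varepsilon/2$ on $[-2,2]$ that starts at $-2$.
3. Draw $n$ fresh types, with $n$ as in Lemma 4. For each candidate compute the gap $\hat\Gamma$ in the empirical population.
4. Among the candidates with $\hat\Gamma\le\gamma/2$, output the classifier of one with the largest $w$.

The logarithm of the list size is about $d/\varepsilon^2$, so a union bound would require $n\approx d/\varepsilon^4$. To save a factor $1/\varepsilon$, we show that the candidates with a small gap have a small cover at every scale.

### A. Structure of near-equilibria

Let $z=(u_\pi,w)$. By the minimax theorem there are $\lambda\in[0,1]$ and $h\in\Pi$ such that
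$$\psi_z(\theta)=\min_{a\in\theta}\big[\lambda g_\circ(\theta,a)+(1-\lambda)g_h(\theta,a)\big]$$
satisfies $\mathbb E\psi_z=\Gamma(z)$. Fix such a choice for each $z$. Writing $\hat{\mathbb E}$ for the empirical average, we always have $\hat\Gamma(z)\ge\hat{\mathbb E}\psi_z$.

**Lemma 3.** *For $\eta\in(0,1]$, the family $\{\psi_z:\Gamma(z)\le\eta\}$ can be partitioned into $\exp(O(d\eta^{-2}\log(2/\eta)))$ parts of $\|\cdot\|$-diameter $O(\kappa^3\eta)$.*

*Proof.* *Step 1: the profiles.* Let $z=(u,w)$ have $\Gamma(z)\le\eta$. By (1) and Lemma 1(c), with probability at least $1/2$ the random list of Theorem 1 contains a $\pi$ with $\|u_\pi-u\|\le7\kappa^2\eta$.

Take any collection of such profiles $u$ at pairwise distances greater than $14\kappa^2\eta$. In expectation the list approximates at least half of them, and each list member approximates at most one. The collection therefore has at most $2(6/\eta)^m$ members. A maximal collection is a cover of radius $14\kappa^2\eta$.

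Also cut the range of $w$ into intervals of length $\eta$. This partitions the pairs $z$ into cells, within which profiles differ by at most $28\kappa^2\eta$ and targets by at most $\eta$.

*Step 2: within a cell.* Fix $z_0=(u_0,w_0)$ in the cell and a strategy $\alpha_0$ attaining $\Gamma(z_0)$. Let $g^0$ denote the functions $g$ built from $z_0$. For $z=(u,w)$ in the cell, with its own $\lambda$ and $h$, put
$$\chi_z(\theta)=\mathbb E_{a\sim\alpha_0(\theta)}\big[\lambda g^0_\circ(\theta,a)+(1-\lambda)g^0_h(\theta,a)\big].$$
Then $\mathbb E\chi_z\le\Gamma(z_0)\le\eta$ and $\mathbb E\psi_z\ge0$. Moreover $\psi_z\le\chi_z+\kappa|u-u_0|+\eta$ pointwise. Hence
$$\|\psi_z-\chi_z\|=\mathbb E(\chi_z-\psi_z)+2\,\mathbb E(\psi_z-\chi_z)_+=O(\kappa^3\eta).$$

It remains to cover the functions $\chi_z$. They depend only on $(\lambda,h)$. The dependence is $O(\kappa)$-Lipschitz in $\lambda$, and $1$-Lipschitz in $h$ for the norm of $L_1(\nu)$, where $\nu$ is the law of $v_a$ under $Q$ and $\alpha_0$. By sampling from the mixture, each $h$ is within $\eta$ of an average of $\lceil\eta^{-2}\rceil$ members of $\mathcal C$. By (F2), $\Pi$ thus has a $2\eta$-cover of size $\exp(O(d\eta^{-2}\log(2/\eta)))$. Combining it with an $\eta$-grid for $\lambda$ finishes the proof. ∎

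### B. Selecting a classifier

**Lemma 4.** *Fix the set $\mathcal Z$ of candidates and one $z^*\in\mathcal Z$. For a suitable $n\lesssim d\Lambda^3/\gamma^3$, the following hold together with probability at least $1-\delta/2$:*

*(i) $\hat\Gamma(z^*)\le\Gamma(z^*)+\gamma/4$;*

*(ii) $\hat\Gamma(z)>\gamma/2$ for every $z\in\mathcal Z$ with $\Gamma(z)>\gamma$.*

*Proof.* (i) Let $\alpha$ attain $\Gamma(z^*)$, and draw $a_i\sim\alpha(\theta_i)$ for each sampled type. The pairs $(\theta_i,a_i)$ are i.i.d. and define a strategy in the empirical population. Each $g_h$ is a fixed function plus $G_ah(v_a)$. By symmetrization, (F1) and McDiarmid's inequality, with probability $1-\delta/4$ the empirical means of $g_\circ$ and of all $g_h$ are within $O(\kappa\sqrt{(d+\Lambda)/n})$ of their expectations.

(ii) Note that $\log|\mathcal Z|\lesssim d\Lambda/\gamma^2$. Since $\Gamma\le6\kappa$, it suffices to treat the $O(\Lambda)$ families
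$$\mathcal F_0=\{\psi_z:z\in\mathcal Z,\ b/2<\Gamma(z)\le b\},\qquad b=2\gamma,4\gamma,8\gamma,\dots$$
Fix $b$, and put $\eta_j=2^{j-1}b$ for $j\ge1$. If $\eta_j<1$, let $\mathcal F_j\subseteq\mathcal F_0$ contain one representative of each part of Lemma 3, at scale $\eta_j$, that meets $\mathcal F_0$. At the first $j$ with $\eta_j\ge1$, let $\mathcal F_j$ consist of a single function, and stop.

Link each member of $\mathcal F_j$ to its representative in $\mathcal F_{j+1}$. The difference along a link has supremum at most $12\kappa$ and norm $O(\kappa^3\eta_{j+1})$, so its variance is $\lesssim\eta_{j+1}$. There are $|\mathcal F_j|$ links at step $j$.

Put $H_j=\log|\mathcal F_j|+C\Lambda$ for a large constant $C$. Then $H_0\lesssim d\Lambda/\gamma^2$. By Lemma 3, $H_j\lesssim d\Lambda/\eta_j^2$ when $j\ge1$ and $\eta_j<1$. Since $\eta_j\ge b\ge\gamma$, at every step we have
$$H_j\lesssim d\Lambda/\gamma^2,\qquad \eta_{j+1}H_j\lesssim b\,d\Lambda/\gamma^2 .$$

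Put $x=d\Lambda/(\gamma^3n)$. Apply Bernstein's inequality with a union bound over all links and all $b$. With probability $1-\delta/4$, the empirical mean of every difference deviates from its expectation by
$$\lesssim\sqrt{\eta_{j+1}H_j/n}+H_j/n\lesssim b(\sqrt x+x).$$
The same bound holds for the single last function, whose deviation is $\lesssim\sqrt{\Lambda/n}$.

A chain has $O(\Lambda)$ links. For a suitable $n\lesssim d\Lambda^3/\gamma^3$, every $\psi_z\in\mathcal F_0$ therefore deviates by at most $b/4$. Thus $\hat\Gamma(z)\ge\hat{\mathbb E}\psi_z>b/4\ge\gamma/2$. ∎

*Proof of Theorem 2.* Let $\pi^*$ belong to an equilibrium with payoff $w^*$. By Theorem 1 and Lemma 1(b), with probability $1-\delta/2$ some candidate $z^*$ has target at least $w^*-\varepsilon/2$ and gap at most $3\kappa\eta=\gamma/4$.

By Lemma 4(i), $z^*$ passes the test in step 4, so the selected candidate has $w\ge w^*-\varepsilon/2$. By Lemma 4(ii), the selected candidate has gap at most $\gamma$. By Lemma 1(a), its classifier is $\varepsilon$-optimal.

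If $\kappa=1$, then all $\rho_a=1$, so $\Gamma(u_\pi,w^*)=\mathbb Eu_\pi-\mathbb Eu_{\pi^*}\ge0$. Lemma 2 with the loss $u_\pi(\theta)$ makes this at most $\varepsilon/2$ with probability $1/2$, using $O(d/\varepsilon^2)$ samples. Repeat $O(\log(1/\delta))$ times, and keep the output with the smallest mean of $u_\pi$ on a fresh sample of size $O(\varepsilon^{-2}\log(1/\delta))$. ∎

### C. Arbitrary conflicting populations

**Corollary 1.** *For conflicting populations, an $\varepsilon$-equilibrium classifier can be learned with probability $1-\delta$ from $d\cdot\mathrm{poly}(1/\varepsilon)\log^3(2/\delta)$ samples. For small $\varepsilon$ and $\delta$, every class of VC dimension $d$ requires $\Omega(d/\varepsilon^2)$ samples, even for $1$-balanced populations. Hence a class is learnable in this sense if and only if its VC dimension is finite.*

*Proof.* Let $t=\varepsilon/4$, and replace $(K_a,G_a)$ by $((1-t)K_a+tG_a,\ (1-t)G_a+tK_a)$. The new population is $(1/t)$-balanced. Each payoff changes by at most $t$, so each regret changes by at most $\varepsilon/2$. Apply Theorem 2 with accuracy $\varepsilon/2$.

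For the lower bound, use single-action types with $K_a=G_a=\pm1$. Then $r^D$ is the excess classification error of $\pi$. If $r^D\le\varepsilon$, a classifier drawn from $\pi$ has excess error at most $200\varepsilon$ with probability at least $199/200$. Agnostic PAC learning with accuracy $\varepsilon'<1/64$ and failure probability below $1/64$ needs $\Omega(d/\varepsilon'^2)$ samples [19, Theorem 5.2]. ∎

**Corollary 2.** *Suppose that $\mathcal C$ and a conflicting population are listed explicitly, in $N$ bits. A randomized algorithm finds an $\varepsilon$-equilibrium with probability $3/4$ in time $2^{d\cdot\mathrm{poly}(1/\varepsilon)}N^{O(1)}\le N^{\mathrm{poly}(1/\varepsilon)}$. For $\kappa$-balanced populations with $\kappa$ fixed, it also achieves $U^D\ge w^*-\varepsilon$.*

*Proof.* Run Algorithm 1, after the perturbation above if needed, with $\Gamma$ in place of $\hat\Gamma$. Each $\pi_I$ and each value of $\Gamma$ is found by a linear program, and the latter also yields $\alpha$. There are $2^{d\cdot\mathrm{poly}(1/\varepsilon)}$ programs. Finally, we may take $d\le\log_2N$. ∎

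## V. Limits of Learning

### A. The price of nonzero-sum payoffs

The exponent $3$ in Theorem 2 is optimal as soon as $\kappa>1$.

**Theorem 3.** *Fix $\kappa>1$. For all sufficiently small $\varepsilon$ and all $d\ge2\log_2(1/\varepsilon)$, there is a class of VC dimension at most $d$ with the following property. Any learner that outputs an $\varepsilon$-optimal classifier with probability $1/2$ for every $\kappa$-balanced population needs*
$$\Omega_\kappa\Big(\frac{d}{\varepsilon^3\log(1/\varepsilon)}\Big)$$
*samples.*

The construction has $\exp(\Omega(\varepsilon^{-2}))$ candidate equilibria. Only a fraction $\Theta(\varepsilon)$ of the agents carries information about which one is best.

*Proof.* We may assume $\kappa\le2$. Put $\vartheta=(1-1/\kappa)/2$ and $k=\vartheta/16\le1/64$. Let $B$ be the largest odd integer not exceeding $(k/(328\varepsilon))^2$, and put $p=B^{-1/2}$. For small $\varepsilon$ we have $B\ge49$.

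*Step 1: one block.* The classifiers are indexed by $(j,s)\in[B]\times\{\pm1\}$. A feature vector is a set $X$ of such pairs, and the classifier $(j,s)$ flags $X$ if $(j,s)\in X$. A mixture is a distribution $\mu$ on pairs, and it flags $X$ with probability $\mu(X)$.

Let $\nu$ be the marginal of $\mu$ on $[B]$, and put
$$\tau=\max_{S\subseteq[B]}\big(|S|/B-\nu(S)\big)=\sum_j(\nu_j-1/B)_+ .$$
For $t\in\{\pm1\}^B$ let $X_t=\{(j,t_j):j\in[B]\}$. By greedy packing and Hoeffding's inequality, there is a code $\mathcal T\subseteq\{\pm1\}^B$ with $|\mathcal T|\ge e^{B/8}$ and pairwise Hamming distances at least $B/4$.

Given a secret $T^*\in\mathcal T$, the population consists of the following groups.

- *Spreaders, of mass $1/2$.* For each $S\subseteq[B]$ they have an action at $S\times\{\pm1\}$, with $R=L=|S|/B$ and $K=G=1$.
- *Indifferent agents, of mass $1/8$.* Draw $t$ uniformly. There are two actions at $X_t$, with $R=0$, $K=1$, $G\in\{1,1/\kappa\}$ and $L=G/2$.
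- *Normal users, of mass $1/8$.* Draw $t$ uniformly. There is one action at $X_t$, with $R=0$, $K=G=-(1-\vartheta)$ and $L=G/2$.
- *Informed agents, of mass $p$.* Draw $O\subseteq\mathcal T$ containing $T^*$ and, independently, each other codeword with probability $1/2$. For each $T\in O$ there is a *mild* action at $X_{-T}$, with $K=G=k$ and $R=L=0$. There is also a *severe* action with $K=G=0$, $R=-k/40$ and $L=1$.

The remaining mass has zero payoffs. This population is $\kappa$-balanced.

Let $\Delta_j=\mu(j,1)-\mu(j,-1)$, so that $\mu(X_t)-\frac12=\frac12\sum_jt_j\Delta_j$. The indifferent agents with index $t$ have mean $G$ equal to $1-\vartheta+\vartheta\omega(t)$, where $\omega(t)\in[-1,1]$ is their choice. Together with the normal users, they give the defender
$$k\,\mathbb E_t\Big[\omega(t)\sum_jt_j\Delta_j\Big]\le k(p+\tau). \tag{2}$$
For the inequality, use $|\Delta_j|\le\nu_j$ to split $\Delta$ into a vector with entries at most $1/B$ in absolute value and a vector of $\ell_1$-norm at most $\tau$.

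*Step 2: a good equilibrium.* Let $\mu$ be uniform on $X_{T^*}$. Let the spreaders choose $S=\emptyset$, let $\omega(t)=\operatorname{sign}\langle t,T^*\rangle$, and let the informed agents play $X_{-T^*}$. All agents are then best responding.

By symmetry $\mathbb E_t[\omega(t)t_j]=T^*_jM$, where $M=\mathbb E_t|\sum_jt_j|/B\ge p/2$ by Khintchine's inequality. The classifier $(j,T^*_j)$ earns $kM$, while $(j,-T_j^*)$ earns $-kM+kp\le kM$. So this is an equilibrium with positive payoff for the defender.

*Step 3: a good payoff reveals the secret.* Consider any $(\alpha,\mu)$. Call a codeword $T$ *open* if $\mu(X_{-T})\le1/20$. If $\tau\le1/8$, at most one codeword is open. Indeed, if $T\neq T'$ differ on the set $S$, then $\mu(X_{-T})+\mu(X_{-T'})\ge\nu(S)\ge1/8$. Say that $\mu$ *identifies* $T^*$ if $\tau\le1/8$ and $T^*$ is open.

Let $r_1$ and $r_2$ be the contributions of the spreaders and the informed agents to $r^A$. Let $\sigma$ be the total mass on severe actions. The spreaders give the defender $-\tau/2+r_1$, and the informed agents give at most $kp-\sigma$. With (2),
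$$U^D\le-\tfrac{31}{64}\tau+\tfrac p{32}+r_1-\sigma .$$

If $\tau>1/8$, this is at most $-p/4+r_1$, because $p\le1/7$. Suppose instead that $\tau\le1/8$ and $T^*$ is not open. Then at least half of the informed agents have no open codeword in $O$. For them, every mild action has regret at least $k/40$, so $\sigma\ge p/2-40r_2/k$. In all cases,
$$U^D\le-\frac p4+\frac p2\,\mathbb 1\{\mu\text{ identifies }T^*\}+\frac{40\,r^A}{k}. \tag{3}$$

*Step 4: many blocks.* Take $q=\lfloor d/\log_2(2B)\rfloor\ge1$ blocks on disjoint sets of feature vectors. Give each block mass $1/q$ and an independent uniform secret. A classifier makes one choice in each block. There are $(2B)^q$ classifiers, so the VC dimension is at most $d$.

By Step 2, $w^*\ge0$. Average (3) over the blocks and use $41\varepsilon/k\le p/8$. It follows that an $\varepsilon$-optimal classifier identifies the secret in at least a quarter of the blocks.

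Suppose that $n\le qB/(512p)$. By Markov's inequality, a given block receives more than $B/16$ informed samples with probability at most $1/32$. Each such sample has likelihood ratio at most $2$ relative to a uniformly random subset of $\mathcal T$. With at most $B/16$ of them, any guess of the secret is therefore correct with probability at most $2^{B/16}/|\mathcal T|\le1/32$.

The expected fraction of identified secrets is thus at most $1/16$, and the learner succeeds with probability at most $1/4$. Hence it needs $n>qB^{3/2}/512$, which is the claimed bound. ∎

### B. Commitment and aligned agents

The positive results depend on the solution concept. The following observation is in the spirit of [10], [11].

**Proposition 1.** *There is a class of VC dimension one such that, for every sample size and every learner, some $1$-balanced population has the following property. With probability at least $3/4$, committing to the learner's output earns at least $1/3$ less than the best commitment, however the agents break ties.*

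*Proof.* Let $\mathcal V=\{0,1,2,\dots\}$, and for $j\ge1$ let $c_j$ flag everything except $j$. A type is a set $O\subseteq[N]$ that contains a secret $j^*$ and, independently, each other element with probability $1/2$. All actions have $K=G=1$. There is a mild action at each $j\in O$, with $R=0$ and $L=-1$. There is a severe action at $0$, with $R=2/3$ and $L=1$.

The mild action at $j$ can be a best response only if $c_j$ has weight at least $2/3$. It then gives the defender at most $4/3$, while the severe action gives $0$. So $c_{j^*}$ earns $1$, and a mixture with weight below $2/3$ on $c_{j^*}$ earns at most $2/3$. As in Step 4 above, $n$ samples identify a uniform $j^*$ with probability at most $2^n/N$. Take $N=2^{n+2}$. ∎

Finally, we consider agents whose interests agree with the defender's. In the model of [9], everyone dislikes rejection, so negative examples are $1$-balanced and positive examples are aligned. Part (a) below shows that Nash equilibria of that model are learnable for every VC class. Part (b) shows that Corollary 1 does not extend to arbitrary payoffs.

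**Theorem 4.** *(a) If every type is $1$-balanced or aligned, an $\varepsilon$-equilibrium classifier can be learned with probability $3/4$ from $O(d/\varepsilon^3)$ samples.*

*(b) There are a class of VC dimension at most $4$ and an $\varepsilon_0>0$ with the following property. For every sample size and every learner, there is a population of conflicting and aligned types on which the output is an $\varepsilon_0$-equilibrium classifier with probability at most $1/4$.*

*Proof of (a).* Write $G_a=s_\theta K_a$ with $s_\theta=\pm1$, and let $\Phi(\pi)=\mathbb E[s_\theta u_\pi(\theta)]\in[-2,2]$. Start from any $\pi_0$. Given $\pi_t$, freeze each type with $s_\theta=-1$ at a best response to $\pi_t$, chosen by a fixed rule.

Let $\Psi(\alpha,\pi)=\mathbb E[s_\theta u^A(a,\pi)]$, and let $\Phi_t(\pi)=\max_\alpha\Psi(\alpha,\pi)$, where only the other types may vary their actions. Then $\Phi_t\ge\Phi$, with equality at $\pi_t$. Put $e_t=\Phi_t(\pi_t)-\min\Phi_t$.

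By the minimax theorem, some such $\alpha$ has $\min_\pi\Psi(\alpha,\pi)=\min\Phi_t$. The regrets of $(\alpha,\pi_t)$ are
$$r^A=\Phi_t(\pi_t)-\Psi(\alpha,\pi_t),\qquad r^D=\Psi(\alpha,\pi_t)-\min\Phi_t .$$
They sum to $e_t$, so $\pi_t$ is an $e_t$-equilibrium classifier.

The function $\Phi_t$ is the mean of an admissible loss. Obtain $\pi_{t+1}$ from Lemma 2 using $O(d/\varepsilon^2)$ fresh samples. Given $\pi_t$, the expected value of $\Phi(\pi_{t+1})$ is then at most $\Phi(\pi_t)-e_t+\varepsilon/8$. Over $\lceil32/\varepsilon\rceil$ rounds, the expected average of $e_t$ is at most $\varepsilon/4$. Output a uniformly random iterate and apply Markov's inequality. ∎

The proof of (b) is in the Appendix.

## VI. Concluding Remarks

The zero-sum structure of [1], [4] and [6]–[8] is not needed for learning. Opposition in sign is enough, because it makes equilibrium a monotone condition on the utilities left to the agents. Unequal stakes nevertheless change the optimal rate from $d/\varepsilon^2$ to $d/\varepsilon^3$.

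Three questions remain open. First, Theorem 3 concerns the defender's best equilibrium; for an arbitrary equilibrium of a balanced game, we only know that the exponent lies between $2$ and $3$. Second, Algorithm 1 is exponential in $d/\varepsilon^2$, and we do not know whether this is necessary. Third, Theorems 3 and 4(b) concern defenders who mix over $\mathcal C$, as the game prescribes. Allowing classifiers outside $\mathcal C$ might help.

## Appendix: Proof of Theorem 4(b)

We build a game whose approximate equilibria all lie at the end of a path. We then hide that end from the sample.

**The class.** The *positions* are $y=0,1,2,\dots$. Let $W_x=\{x-1,x,x+1\}$ for $x\ge2$, and let $E_j=\{y\ge1:y\equiv j\pmod 5\}$, with indices read modulo $5$. There is one feature vector $v_W$ for each of the sets $W_x$, $E_j$, $\{0\}$, $\{1\}$, $\{2\}$ and $\emptyset$.

The classifier $c_y$ flags $v_W$ if $y\notin W$. Each classifier leaves at most four vectors unflagged, so the VC dimension is at most $4$. A mixture is a finitely supported distribution $\mu$ on positions, and $\pi(v_W)=1-\mu(W)$. Let $W(a)$ be the set used by action $a$. Up to a term independent of $y$, the classifier $c_y$ earns
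$$F_\alpha(y)=-\mathbb E\big[G_a\mathbb 1\{y\in W(a)\}\big].$$

**The target payoff.** Let $P$ be a finite set of positions containing $0$ and $1$. With $\mu(-1)=0$, define
$$z_x=\mu(x-1)+\mu(x)+\mu(x+1),\qquad \varphi_x=(z_x-0.6)_+\,\mathbb 1\{x\in P\}.$$
Call $x$ *active* if $\varphi_x>0$. Any two active positions are at distance at most $2$.

Let $\omega$ be the function of $\max_x\varphi_x$ that equals $-1/2$ up to $0.1$, equals $1/2$ from $0.3$ on, and is linear in between. Put $t_x=\mu(x-1)-\mu(x+1)$ for $x\le1$, and $t_x=\mu(E_{x-1})-\mu(E_{x+1})$ for $x\ge2$. Define the following function of the position:
$$f_P=0.01\cdot\mathbb 1_{\{0\}}+\sum_{x\le1}\varphi_x(1+\omega t_x)\mathbb 1_{\{x\}}+\sum_{x\ge2}\varphi_x\Big[2\cdot\mathbb 1_{W_x}-2\cdot\mathbb 1_{E_{x-1}\cup E_x\cup E_{x+1}}+(1+\omega t_x)\mathbb 1_{E_x}\Big].$$
The bracket equals $1+\omega t_x$ at $y=x$. It vanishes at $y=0$ and when $1\le|y-x|\le2$, and it is nonpositive elsewhere. Hence $f_P(y)\le0$ at inactive positions $y\ge1$, while
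$$f_P(y)=0.01\cdot\mathbb 1\{y=0\}+\varphi_y(1+\omega t_y)\qquad\text{if $y$ is active or $y=0$.}$$
At most three terms of the sums are nonzero. So $f_P$ is bounded, and it is Lipschitz in $\mu$ from $\ell_1$ to $\ell_\infty$, uniformly in $P$.

**Lemma 5.** *Let $P=\{0,\dots,N\}$. If every $y$ in the support $S$ of $\mu$ has $f_P(y)\ge\sup f_P-10^{-4}$, then $\mu$ is the point mass at $N$.*

*Proof.* Since $f_P(0)\ge0.01$, every nonzero position in $S$ is active. These positions lie within distance $2$ of any active $x$. Therefore $t_x=\mu(x-1)-\mu(x+1)$ for every active $x$.

*Case 1: all of $S$ is active.* Let $x=\min S$, and let $p_0,p_1,p_2$ be the masses at $x,x+1,x+2$. They sum to $1$. Suppose that $x<N$. Then $\varphi_{x+1}=0.4$ and $\omega=1/2$. Also $\varphi_x=0.4-p_2>0$, so $p_0+p_1-p_2>0.2$. We get
$$f_P(x+1)-f_P(x)\ge p_2\Big(1+\frac{p_0-p_2}2\Big)+\varphi_x\frac{p_0+p_1-p_2}{2}-0.01\ge\frac{p_2}2+0.1\varphi_x-0.01\ge0.03,$$
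a contradiction. So $x=N$, and $S=\{N\}$.

*Case 2: $0\in S$ is inactive.* Then $\sup f_P\le0.0101$. Since $f_P(x)\ge\varphi_x/2$ at active $x$, we have $\omega=-1/2$. As $z_0\le0.6$, the position $x=\max S$ is at least $2$, and it is active.

Let $p_0,p_1,p_2$ be the masses at $x,x-1,x-2$. Then $p_0+p_1>0.6$, $\varphi_{x-1}=\varphi_x+p_2$ and $\varphi_x\ge f_P(x)\ge0.0099$. Thus
$$f_P(x-1)-f_P(x)=p_2\Big(1+\frac{p_0-p_2}2\Big)+\varphi_x\frac{p_0+p_1-p_2}2\ge0.1\varphi_x>10^{-4},$$
again a contradiction. ∎

**Lemma 6.** *For every $\iota>0$ there are $\lambda>0$ and $M<\infty$ with the following property. For each $P$ there is a population $Q_P$ of conflicting and aligned types such that, for all $\alpha$, $\mu$ and $y$,*
$$|F_\alpha(y)-\lambda f_P(y)|\le\lambda\iota+Mr^A .$$

*Proof.* Let $b_j$ be the largest mass of a window $W_x$ with $x\in P$, $x\ge2$ and $x\equiv j \pmod 5$, and let $W^{(j)}$ attain it. If there is no such window, use $\emptyset$. Consider the thirteen *readings* $b_j$, $\mu(E_j)$, $\mu(0)$, $\mu(1)$ and $\mu(2)$. Each has the form $m_i=\max_{W\in\mathcal W_i}\mu(W)$ for a finite family $\mathcal W_i$.

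Each residue class contains at most one active position, so
$$f_P=\sum_j2(b_j-0.6)_+\mathbb 1_{W^{(j)}}+\sum_Eg_E(m)\mathbb 1_E .$$
Here $E$ ranges over $\{0\}$, $\{1\}$ and the $E_j$. The $g_E$ are continuous functions on $[0,1]^{13}$ that do not depend on $P$. We realize each term by a group of types, all with $L=0$.

For the first sum, draw $s$ uniformly from $[0.6,1]$. The type has an action at $v_W$ for each $W$ in the family defining $b_j$, with $R=K=1$ and $G=-1$. This action pays the agent $\mu(W)$. The type also has an action with $R=s$ and $K=G=0$. It is aligned, and its best responses contribute $2.5(b_j-0.6)_+\mathbb 1_{W^{(j)}}$ to $F_\alpha$ on average.

For the second sum, approximate $g_E$ within $\iota/14$ on $[0,1]^{13}$ by a smooth $\tilde g_E$ supported in $(-1,2)^{13}$. With $D_E=-\partial_1\cdots\partial_{13}\tilde g_E$, we have
$$\tilde g_E(m)=\int_{[0,2]^{13}}\mathbb 1\{m_i<s_i\text{ for all }i\}\,D_E(s)\,ds .$$
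Draw $s$ uniformly from $[0,2]^{13}$. The type has an action at $v_E$ with $R=K=0$ and $G$ a small positive multiple of $-D_E(s)$. For each $i$ and each $W\in\mathcal W_i$, it also has an action at $v_W$ with $R=1-s_i$, $K=1$ and $G=0$, which pays $\mu(W)-s_i$. This type is conflicting. Apart from ties, it chooses $v_E$ exactly when $m_i<s_i$ for all $i$. Its best responses therefore contribute a positive multiple of $\tilde g_E(m)\mathbb 1_E$ on average.

Mix the groups with suitable weights, and give the remaining mass zero payoffs. For some $\lambda>0$ independent of $P$, best responses then give $F_\alpha$ within $\lambda\iota/2$ of $\lambda f_P$.

Now replace the uniform distributions by grids of mesh $h\le0.2$. This changes the averages by $O(h)$, with constants depending only on $\iota$. Outside a fraction $O(h)$ of the types, every threshold is at distance at least $h$ from its reading.

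For these types, an action that contributes differently from a best response has regret at least $h$. Here we use that windows in one residue class are disjoint, so all but $W^{(j)}$ have mass below $0.4$ when $b_j>0.6$. The total error is thus at most $\lambda\iota/2+O(h)+2r^A/h$. Choose $h$ small and put $M=2/h$. ∎

**Hiding the end.** Fix a small $\iota>0$ and a sample size $n$. Take a complete binary tree of depth $k$, with leaves labeled $2,\dots,2^k+1$ from left to right. Each internal node has a preferred child, chosen uniformly and independently. Following preferred children from the root leads to a leaf $N$. Let $P^*=\{0,\dots,N\}$.

Given the preferences, generate a random set $P$ as follows. Mark each internal node independently with probability $\iota$. The root is *live*. A marked live node has two live children, and an unmarked live node has only its preferred child live. All other nodes are *dead*. Let $P$ consist of $0$, $1$, the live leaves, and the leaves whose highest dead ancestor (possibly the leaf itself) is a left child.

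The leaf $N$ is always in $P$. Consider a leaf $x\neq N$. If the last common ancestor of $x$ and $N$ is unmarked, then $x\in P$ exactly when $x<N$. Hence $P$ and $P^*$ disagree at any given position with probability at most $\iota$.

Let $Q$ be the average of the populations $Q_P$. For fixed $\mu$, the function $f_P$ depends on $P$ only through the at most three positions with $z_x>0.6$. By Lemma 6, every $\varepsilon_0$-equilibrium of $Q$ satisfies
$$\sup_y|F_\alpha(y)/\lambda-f_{P^*}(y)|=O(\iota+M\varepsilon_0/\lambda).$$
Choose $\varepsilon_0=\lambda\iota/(M+1)$. Since $r^D\le\varepsilon_0$, the $\mu$-average of $f_{P^*}$ is within $O(\iota)$ of its supremum.

Condition $\mu$ on the positions where $f_{P^*}$ is within $\sqrt\iota$ of its supremum. This moves $\mu$ by $O(\sqrt\iota)$ in $\ell_1$. By the Lipschitz property, the conditioned distribution satisfies the hypothesis of Lemma 5 when $\iota$ is a small enough absolute constant. It follows that $\mu(N)>1/2$. Thus any $\varepsilon_0$-equilibrium classifier reveals $N$, and $\varepsilon_0$ depends on neither $n$ nor $k$.

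Finally, give the learner the marks used for all $n$ samples. Also give it the preferences at every node outside the set $Z$ of nodes that are marked in all $n$ samples. This information determines the $n$ sets $P$, and the preferences in $Z$ remain independent and uniform.

A guessed leaf with at least three ancestors in $Z$ is therefore correct with conditional probability at most $1/8$. The number of ancestors of $N$ in $Z$ is binomial with parameters $k$ and $\iota^n$. For $k$ large enough, it is below three with probability at most $1/8$. So the learner finds $N$ with probability at most $1/4$, on average over the preferences. Some fixed choice of preferences gives the required population. ∎
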